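\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the classification of traveling waves]
{A short proof of the classification of atmospheric traveling waves at cloud level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantin, Lin and Zhu classified the periodic traveling waves of the
$\beta$-plane equation in a zonal band by comparing the wave speed with the
zonal velocity. We give a short, self-contained proof of their theorem under
the same hypotheses. The main difficulty, unique continuation across the
critical layers, is reduced to Hardy's inequality and one weighted integration
by parts over the whole band. The bounds on the wave speed, which the original
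proof quotes from other work, are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The winds at the cloud tops of Jupiter and Saturn are nearly horizontal, and
strong east-west jets divide them into zonal bands. Within one band the
Coriolis parameter is close to an affine function $f_0+\beta y$ of the
northward coordinate $y$, with $\beta\ge0$. The velocity $(u,v)$ and the
pressure $P$ are then modeled by the $\beta$-plane equation
\begin{equation}\label{bpe}
\begin{cases}
u_t+uu_x+vu_y-(f_0+\beta y)\,v=-P_x,\\
v_t+uv_x+vv_y+(f_0+\beta y)\,u=-P_y,\\
u_x+v_y=0
\end{cases}
\end{equation}
in $D_L=\bbT_L\times[d_-,d_+]$, where $\bbT_L=\mathbb R/L\mathbb Z$. The jets
act as walls:
\begin{equation}\label{bce}
v=0\quad\text{on}\quad y=d_\pm .
\end{equation}

Persistent patterns such as Saturn's hexagon correspond to traveling waves,
that is, to solutions of the form $(u(x-ct,y),v(x-ct,y))$ with $c\in\mathbb R$.
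A traveling wave with $v\equiv0$ is a \emph{shear flow}, and any other is called
\emph{genuine}. Constantin, Lin and Zhu \cite{CLZ} determined which speeds a
genuine wave of arbitrary amplitude can have, and compared the result with
observations of the gas giants. The purpose of this paper is to give a short
proof of their theorem. We write $\ell=d_+-d_-$, and $u_{\min}$, $u_{\max}$ for
the extreme values of $u$ on $D_L$.

\begin{Theorem}[{\cite[Theorem 1.1]{CLZ}}]\label{main}
Let $L,\ell>0$. Suppose that $u,v\in C^2(D_L)$ are the profiles of a genuine
traveling wave of \eqref{bpe}--\eqref{bce} with speed $c$.

{\rm(i)} For $\beta>0$, at least one of the following holds:
\begin{enumerate}
\item $c$ is a generalized inflection value of $u$: at some point of $D_L$,
$u=c$ and $\beta-\Delta u=0$;
\item $c$ is a critical value of $u$: at some point of $D_L$, $u=c$ and
$\nabla u=0$;
\item $c=u_{\min}$ or $c=u_{\max}$;
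\item $c_\beta^+\le c<u_{\min}$, where
\begin{equation}\label{cplus}
c_\beta^+=u_{\min}-\frac{\beta\ell^2}{2\pi^2}
-\frac{\ell^2}{2\pi^2}
\sqrt{\beta^2+\frac{4\pi^2\beta}{\ell^2}\,(u_{\max}-u_{\min})}\,.
\end{equation}
\end{enumerate}

{\rm(ii)} For $\beta=0$, alternative {\rm(1)} holds.
\end{Theorem}

The only earlier proof of part (i) known to us is the one in \cite{CLZ}. Speeds
outside the range of $u$ are handled there by quoting \cite{Kalisch,HN} for
$\beta=0$ and an earlier paper for $\beta>0$. That paper, which we know only
through the account in \cite{CLZ}, is the source of the bound \eqref{cplus} and
of the equation for the quotient $F=v/(u-c)$. For $\beta>0$ and speeds inside
the range, an energy identity for $F$ gives $v=0$ on $\{u<c\}$. The hard part is
to carry this over to $\{u>c\}$, because $v$ solves an elliptic equation whose
potential $(\beta-\Delta u)/(u-c)$ is not integrable near the critical layer
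$\{u=c\}$. In \cite{CLZ} the layer is first shown to consist of finitely many
circles of latitude. Each circle is crossed in small discs, by means of two
Carleman estimates of Protter \cite{Protter} with the weight $e^{r^{-b}}$, a
cutoff, Hardy's inequality and the limit $b\to\infty$. The classical unique
continuation theorem then covers the rest of the band.

We keep two ideas from \cite{CLZ}: the energy identity for $F$, and the use of
Hardy's inequality in the meridional direction against the singular potential.
Our continuation argument is different. We pick one circle $y=y_0$ inside
$\{u<c\}$, put $g=e^{-\tau|y-y_0|}v$, and integrate the equation for $g$ against
$\sgn(y-y_0)\,g_y$ over the whole band. The terms on both walls have a favorable
sign, and we are left with
\[
2\tau\|g_y\|_{L^2}\le
\|\beta-\Delta u\|_{L^\infty}\Big\|\frac{g}{u-c}\Big\|_{L^2}.
\]
Hardy's inequality bounds the right-hand side by $C\|g_y\|_{L^2}$ with $C$
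independent of $\tau$, so one large value of $\tau$ gives $v\equiv0$. All
critical layers are crossed at once. We need no description of their shape, no
cutoff, no limit and no unique continuation theorem. The multiplier is of the
type introduced by Rellich \cite{Rellich}. The resulting inequality is a
Carleman estimate with a linear weight and boundary terms, of the kind used by
Bukhgeim and Uhlmann \cite{BU} for inverse problems.

For $\beta=0$ there is a wider rigidity theory; see \cite{DN,GXX,GLXX}. In
particular, Gui, Xie and Xu \cite{GXX} use the divergence form \eqref{divform}
below, and show that the flow is a shear flow when the vector field in
\eqref{divform} vanishes. Part (ii) of Theorem \ref{main} can also be deduced
from \cite[Theorem 1.2(iii)]{GXX} and the pointwise bound \eqref{slope}. Here it
follows from the energy identity by averaging over circles of latitude.

Section 2 derives the equation for the meridional velocity, and Section 3 proves
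Theorem \ref{main}. Apart from calculus, the proof uses only the
Cauchy--Schwarz inequality and the one-dimensional Poincar\'e inequality.

\section{The governing equations}

Let $u,v\in C^2(D_L)$ be the profiles of a traveling wave with speed $c$. We
write $x$ in place of $x-ct$ and set
\[
w=u-c,\qquad q=\beta-\Delta u .
\]
The left-hand sides of the first two equations in \eqref{bpe} form a $C^1$
gradient field, so its curl vanishes. This gives $w\Gamma_x+v\Gamma_y=0$ for the
total vorticity $\Gamma=v_x-u_y+\beta y$. By incompressibility,
$\Gamma_x=\Delta v$ and $\Gamma_y=q$. Hence
\begin{equation}\label{system}
w\Delta v+qv=0,\qquad w_x+v_y=0\qquad\text{in } D_L .
\end{equation}
The first of these equations can also be written as
\begin{equation}\label{divform}
\nabla\cdot(w\nabla v-v\nabla w)=-\beta v .
\end{equation}

We denote the norm of $L^2(D_L)$ by $\|\cdot\|$ and the maximum norm by
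$\|\cdot\|_\infty$. The Poincar\'e inequality on the interval $[d_-,d_+]$,
integrated in $x$, reads
\begin{equation}\label{poincare}
\|g\|\le\frac{\ell}{\pi}\,\|g_y\|
\qquad\text{for } g\in C^1(D_L)\text{ with } g=0\text{ on }y=d_\pm .
\end{equation}

\section{Classification of traveling waves}

We deduce Theorem \ref{main} from the following rigidity statement.

\begin{Theorem}\label{rigidity}
Let $u,v\in C^2(D_L)$ be the profiles of a traveling wave of
\eqref{bpe}--\eqref{bce} with speed $c$. Assume that $\beta-\Delta u$ has no
zero on the (possibly empty) set $\{u=c\}$. Then $v\equiv0$ in each of the
following cases:

{\rm(i)} $\beta=0$;

{\rm(ii)} $\beta>0$ and $c<c_\beta^+$;

{\rm(iii)} $\beta>0$, $c>u_{\min}$, and $\nabla u$ has no zero on $\{u=c\}$.
\end{Theorem}

\subsection{An energy identity and a Hardy inequality}

Throughout this subsection we assume, as in Theorem \ref{rigidity}, that $w$ and
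$q$ have no common zero. Then $|w|+|q|$ has a positive minimum on $D_L$. By
\eqref{system},
\[
(|w|+|q|)\,|v|=(|v|+|\Delta v|)\,|w| ,
\]
so there is a constant $M$ such that
\begin{equation}\label{slope}
|v|\le M|w|\qquad\text{in } D_L .
\end{equation}
Consider the open sets
\[
S^\pm=\{(x,y):\ d_-<y<d_+,\ \pm w(x,y)>0\}.
\]
By \eqref{bce} and \eqref{slope}, $v$ vanishes outside $S^+\cup S^-$, and in
particular on $\partial S^\pm$. Consequently, if $h\in C^1(S^\pm)$ has a bounded
gradient and $|h|\le C|v|$ for some constant $C$, then
\begin{equation}\label{ibp}
\int_{S^\pm}h_x\,dxdy=\int_{S^\pm}h_y\,dxdy=0 .
\end{equation}
Indeed, a meridian or a circle of latitude meets $S^\pm$ either in a full circle
or in at most countably many open intervals, at whose ends $h$ tends to zero.
The derivative of $h$ along each such piece integrates to zero, and Fubini's
theorem gives \eqref{ibp}.

\begin{Lemma}\label{energy-lem}
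The function $F=v/w$ satisfies
\begin{equation}\label{energy}
\int_{S^\pm}w^2|\nabla F|^2\,dxdy=\beta\int_{S^\pm}wF^2\,dxdy .
\end{equation}
\end{Lemma}

\begin{proof}
On $S^\pm$ let
\[
X=Fw^2\nabla F=v\nabla v-\frac{v^2}{w}\,\nabla w .
\]
By \eqref{slope}, $|X|\le C|v|$ and $\nabla(v^2/w)=2F\nabla v-F^2\nabla w$ is
bounded. Thus \eqref{ibp} applies to both components of $X$. Since
$w^2\nabla F=w\nabla v-v\nabla w$, equation \eqref{divform} gives
$\nabla\cdot X=w^2|\nabla F|^2-\beta wF^2$, and \eqref{energy} follows.
\end{proof}

\begin{Lemma}\label{hardy-lem}
Assume in addition that $\nabla w$ has no zero on $\{w=0\}$. Then $\{w=0\}$ has
measure zero, and there is a constant $K$, depending only on $w$ and $\ell$,
such that
\begin{equation}\label{hardy}
\|g/w\|\le K\|g_y\|\qquad\text{for all } g\in C^1(D_L)\text{ with }|g|\le|v| .
\end{equation}
\end{Lemma}

\begin{proof}
Taking difference quotients in $y$ at a zero of $w$ (one-sided on the walls), we
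find from \eqref{slope} that $|w_x|=|v_y|\le M|w_y|$ there. Since
$\nabla w\ne0$, it follows that $w_y\neq0$ on $\{w=0\}$. Hence the zeros of $w$
on each meridian are isolated, $\{w=0\}$ has measure zero, and
\[
\mu=\min_{D_L}\,(w^2+w_y^2)>0 .
\]

The function $G=g/w$ is bounded by \eqref{slope}. As in the previous proof,
\eqref{ibp} applies to $h=(g^2/w)\,w_y$, and
\[
h_y=2Gw_yg_y+Gw_{yy}\,g-w_y^2G^2 .
\]
We integrate over $S^+\cup S^-$ and add the integral of the identity
$w^2G^2=Gwg$. This yields
\[
\mu\|G\|^2\le\int_{D_L}(w^2+w_y^2)\,G^2\,dxdy
=\int_{D_L}G\,\big(2w_yg_y+(w+w_{yy})\,g\big)\,dxdy .
\]
The Cauchy--Schwarz inequality and \eqref{poincare} now give \eqref{hardy} with
\[
K=\frac1\mu\Big(2\|w_y\|_\infty+\frac{\ell}{\pi}\,\|w+w_{yy}\|_\infty\Big).
\qedhere
\]
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{rigidity}]
(i) Let $\beta=0$. By \eqref{energy}, $wv_x-vw_x=w^2F_x=0$ on $S^\pm$. The
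expression $wv_x-vw_x$ also vanishes on $\{w=0\}$, where $v=0$. Using
$v_y=-w_x$, we obtain
\[
(wv)_x+(v^2)_y=wv_x-vw_x=0\qquad\text{for } d_-<y<d_+ .
\]
Hence $\int_{\bbT_L}v^2\,dx$ does not depend on $y$. It vanishes on the walls,
so $v\equiv0$.

\medskip
(ii) Let $\beta>0$ and $c<c_\beta^+$. Put $m=u_{\min}-c>0$ and
$R=u_{\max}-u_{\min}$. Then $m\le w\le m+R$, so $F$ belongs to $C^2(D_L)$ and
vanishes on the walls. By \eqref{poincare} and \eqref{energy},
\[
\frac{\pi^2}{\ell^2}\,m^2\|F\|^2\le\int_{D_L}w^2|\nabla F|^2\,dxdy
\le\beta(m+R)\|F\|^2 .
\]
By \eqref{cplus}, the larger root of the quadratic
$s\mapsto\pi^2s^2/\ell^2-\beta(s+R)$ is $u_{\min}-c_\beta^+$, which is less than
$m$. The quadratic is therefore positive at $m$. This forces $F\equiv0$, and so
$v\equiv0$.

\medskip
(iii) We divide the argument into two steps.

\medskip
\noindent{\bf Step 1.} The function $v$ vanishes near a circle of latitude.

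\smallskip
On $S^-$ the left-hand side of \eqref{energy} is nonnegative, while $\beta w<0$.
Hence $v=0$ on the open set $S^-$, and $w_x=-v_y=0$ there. Since $c>u_{\min}$,
there is a point $(x_0,y_0)\in S^-$. The set of $x$ with $w(x,y_0)=w(x_0,y_0)$
is closed in $\bbT_L$, and it is open because $w_x=0$ on $S^-$. So the whole
circle $y=y_0$ lies in $S^-$, and $v=0$ in a neighborhood of it.

\medskip
\noindent{\bf Step 2.} The function $v$ vanishes in the whole band.

\smallskip
Let $K$ be the constant of Lemma \ref{hardy-lem}. Fix $\tau>\frac12K\|q\|_\infty$
and set
\[
g=e^{-\tau|y-y_0|}\,v,\qquad \sigma=\sgn(y-y_0).
\]
By Step 1, $g$ vanishes near $y=y_0$. Thus $g\in C^2(D_L)$, and the jump of
$\sigma$ plays no role below. Also $|g|\le|v|$. By \eqref{system},
\[
\Delta g+\tau^2g+2\tau\sigma g_y=e^{-\tau|y-y_0|}\Delta v=-\,q\,\frac gw
\]
outside the null set $\{w=0\}$. Multiplying by $2\sigma g_y$, we get
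\[
\partial_x\big(2\sigma g_xg_y\big)
+\partial_y\big(\sigma\,(g_y^2-g_x^2+\tau^2g^2)\big)+4\tau g_y^2
=-2\sigma q\,\frac gw\,g_y .
\]
We integrate this over $D_L$. The first term drops out by periodicity. On the
wall $y=d_\pm$ we have $g=g_x=0$ and $\sigma=\pm1$. Therefore, by \eqref{hardy},
\begin{align*}
\int_{\bbT_L}\big(g_y(x,d_+)^2+g_y(x,d_-)^2\big)\,dx+4\tau\|g_y\|^2
&\le2\|q\|_\infty\|g/w\|\,\|g_y\|\\
&\le2K\|q\|_\infty\|g_y\|^2 .
\end{align*}
The boundary integral is nonnegative and $4\tau>2K\|q\|_\infty$, so
$g_y\equiv0$. Since $g$ vanishes on the walls, $g\equiv0$, and hence $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that alternative (1) fails. Then Theorem \ref{rigidity} applies, and
since the wave is genuine, none of its three cases occurs. The first case shows
that $\beta\neq0$, which proves part (ii). For $\beta>0$, the second case shows
that $c\ge c_\beta^+$. If alternative (2) fails as well, the third case shows
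that $c\le u_{\min}$. Thus either $c=u_{\min}$, which falls under (3), or (4)
holds. This proves part (i).
\end{proof}

\begin{Remark}
The value $u_{\max}$ in alternative {\rm(3)} was not needed. In fact, if
$\beta>0$, $c=u_{\max}$ and {\rm(1)} fails, then $S^+$ is empty and
\eqref{energy} alone gives $v\equiv0$. This was observed in
\cite[Remark 3.4]{CLZ}. Explicit genuine waves satisfying each of the
alternatives can be found in \cite[Examples 3.5--3.7]{CLZ}.
\end{Remark}

\end{document}
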